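# A determinant identity for the Poincaré–Chekanov polynomials of rational solid-torus links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng and Traynor computed the split Poincaré–Chekanov polynomials of the rational Legendrian links in $J^1(S^1)$ and of all their horizontal flypes. We give a short proof based on one $2\times2$ determinant identity. It shows that the linearized homology has one generator for each horizontal crossing, with two extra generators in one degenerate case. The same argument gives their formulas for knots and connect sums, for every augmentation.

## 1. The theorem and previous work

The main theorem proved in [NT] is the following computation. The links are described in Section 2.

**Theorem 1** (Ng–Traynor [NT, Theorems 4.2 and 4.5]). *Let*
$$L=(2h_n,v_{n-1},2h_{n-1}^{p_{n-1}},\dots,v_1,2h_1^{p_1}),$$
*where $h_1\ge0$, all other $h_i$ and all $v_i$ are positive, and $0\le p_i\le 2h_i$. Put*
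$$\sigma(\ell)=p_1+\dots+p_\ell,\qquad e_i=\sum_{\ell<i}(-1)^{\sigma(\ell)}v_\ell .$$
*Then $L$ has a unique pair of split Poincaré–Chekanov polynomials, namely*
$$\chi^+=\sum_{i=1}^n h_i\lambda^{e_i},\qquad
\chi^-=\sum_{i=1}^n h_i\lambda^{-e_i}+
\begin{cases}0,&h_1\ge1,\\ 1+\lambda^{-1},&h_1=0.\end{cases}$$

**Previous proofs.** The simplest proof I know is the original one. It first enumerates disks in the unflyped diagram. It then inducts on the number of flypes, analysing how each flype changes the capping paths and the immersed disks, with separate cases $v_k=1$ and $v_k>1$. Knots and connect sums [NT, Theorems 4.6, 5.1, 5.3] need further disk counts, which for knots are only sketched.

Traynor [T] had earlier computed the corresponding generating function polynomials by Morse theory. Fuchs and Rutherford [FR] later identified generating family homology with linearized contact homology in $\mathbb R^3$. A proof along those lines would need both Traynor's computation and a solid-torus version of that comparison.

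**What is new.** The identity in Lemma 3 replaces the disk enumerations and the flype induction. It treats the inside of a vertical twist as an unknown $2\times 2$ matrix, so the disks there never have to be listed. Flypes enter only when degrees are read off. The result is Theorem 2, which covers a larger class of tangles and contains all five theorems of [NT] just cited.

**What is borrowed.** Recording partial disks along vertical lines is a known device. It appears in Sivek's bordered algebra [S] and in work of Henry and Rutherford [H, HR] on Pushkar's Morse complex sequences. For braids, the matrix $M$ below is Kálmán's path matrix [K]. No theorem from these papers is used.

From [C, NT] we take only the definition of the polynomials. This includes the fact that the linearized differential is a differential of degree $-1$ preserving the splitting by components. Isotopy invariance, which [NT] carries over from Chekanov [C], is neither used nor reproved here. Coefficients are in $\mathbb F_2$ throughout.

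## 2. Nested tangles

Tangles are fronts, read from left to right, and strands are numbered from the top. Let $X$ be a single crossing of two strands. Given a two-strand tangle $T$, define the *swallowtail* $V_-(T)$ by the following picture.

```
 1 ---------+-------+------------------
            |   T   |
 2      .---+-------+-----------.
       <                         >  c
 3      '--------------.   .----'
                        \ /
                         w
                        / \
 4 --------------------'   '-----------
```

A left cusp creates strands 2 and 3, and $T$ is inserted on strands 1 and 2. Then strands 3 and 4 cross at $w$, and strands 2 and 3 end at a right cusp $c$. Let $\rho$ be reflection in a horizontal line, and put $V_+(T)=\rho V_-(\rho T)$.

A *nested tangle* is a finite, possibly empty, concatenation of letters $X$ and $V_\pm(T)$. Here each $T$ is a previously constructed nested tangle with an even number of letters $X$. The crossings $w$ are called *vertical*. The crossings $X$, at any depth, are called *horizontal*. A horizontal crossing is *outer* if it lies inside no swallowtail.

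Recall that a Maslov potential $\mu$ increases by 1 from the lower to the upper branch of each cusp. The following facts are immediate by induction on the construction.

* A nested tangle consists of two arcs joining its left side to its right side, and a swallowtail does not interchange them.
* Horizontal crossings involve both arcs. Vertical crossings involve only one.
* The potential has the same value at both ends of each arc.
* Passing from the ends of $V_-(T)$ to the ends of $T$ raises the potential of the lower arc by 1. For $V_+(T)$, it lowers the potential of the upper arc by 1.

Close the tangle up in $J^1(S^1)$. The result is a knot if the number of outer crossings is odd. Otherwise it is a link $(\Lambda_1,\Lambda_2)$, where $\Lambda_1$ is the lower arc at the ends. As in [NT], we normalize the grading by taking $\mu=0$ at the ends.

The Chekanov–Eliashberg algebra is generated by the crossings, the right cusps, and two closing crossings $t$ and $s$, appended on the right in that order. These are $t_0^-$ and $t_{-1}^-$ in [NT]. At a crossing of the front, the overstrand is the strand that is higher on the left, and the degree is $\mu(\text{over})-\mu(\text{under})$. We have
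$$|w|=0,\qquad |c|=1,\qquad |t|=0,\qquad |s|=-1.$$

An *augmentation* is a unital algebra map $\varepsilon$ to $\mathbb F_2$ with $\varepsilon\partial=0$ that kills all generators of nonzero degree. For a link, it must also kill all crossings between different components. Let $C$ be the vector space spanned by the generators, and let $\partial_\varepsilon a\in C$ be the linear part of $\partial a$ at $\varepsilon$.

For a link, $(C,\partial_\varepsilon)$ is a direct sum of complexes $C^{jk}$, spanned by the generators with overstrand in $\Lambda_j$ and understrand in $\Lambda_k$. Both $s$ and $t$ lie in $C^{21}$. The polynomials $\chi^+$ and $\chi^-$ are the Poincaré polynomials of $H_*(C^{12})$ and $H_*(C^{21})$. For a knot, $\chi$ is that of $H_*(C)$.

**Theorem 2.** *The closure of a nested tangle has an augmentation. For every augmentation, $H_*(C,\partial_\varepsilon)$ is isomorphic to the graded vector space spanned by*

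* *the horizontal crossings, if there is an outer crossing;*
* *the horizontal crossings together with $s$ and $t$, otherwise.*

*For links, the isomorphism respects the splitting.*

**Proof of Theorem 1 from Theorem 2.** A horizontal flype replaces $FX$ by $X\rho(F)$. So $L$ is, by definition, the closure of the nested tangle $T_1$, where
$$T_n=X^{2h_n},\qquad T_i=X^{p_i}\ \rho^{p_i}\!\big(V_-^{v_i}(T_{i+1})\big)\ X^{2h_i-p_i},$$
and $V_-^{v}$ denotes the $v$-fold iterate.

The $\ell$-th block of swallowtails has been reflected $\sigma(\ell)$ times and has $\sigma(\ell)$ horizontal crossings to its left. It therefore lies on $\Lambda_1$ and changes the potential by $(-1)^{\sigma(\ell)}v_\ell$.

Hence at the $2h_i$ crossings of level $i$, the potential is $e_i$ on $\Lambda_1$ and $0$ on $\Lambda_2$. The overstrands at these crossings alternate. So $h_i$ of them lie in $C^{12}$ with degree $e_i$, and $h_i$ lie in $C^{21}$ with degree $-e_i$. There is an outer crossing exactly when $h_1\geq 1$. ∎

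The same count gives
$$\chi=(2h_1-1)+\sum_{i\ge2}h_i(\lambda^{e_i}+\lambda^{-e_i})$$
for the knot whose last entry is $(2h_1-1)^{p_1}$. This is [NT, Theorem 4.6]. A connect sum concatenates two tangles, so it takes the union of their horizontal crossings with unchanged degrees. This gives [NT, Theorems 5.1 and 5.3].

## 3. The definition of the differential

We restate [NT, Definition 2.5] as a recursion. Cut the cylinder at $s$, so that $s$ is at the left end of the tangle and $t$ is at the right end.

The positive quadrants at $s$ lie in unbounded regions, so $\partial s=0$. A disk with a rightmost corner at $s$ must be the bigon between $t$ and $s$, which contributes $s$ to $\partial t$. Every other admissible disk starts as the vertical interval just left of its initial vertex and moves leftwards. The definition allows the following events.

* At a crossing $a\ne s$, an endpoint may follow its strand, or turn a convex corner with weight $a$. The interval between the two crossing strands cannot continue.
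* An interval ends at $s$ with weight $s$, or between the two branches of a left cusp with weight 1. No other interval may have an endpoint that runs into a left cusp.
* An interval $[i,j]$ that meets a right cusp $c$ with branches $k,k+1$ may pass over it. It may instead split, with weight 1, into the overlapping intervals $[i,k+1]$ and $[k,j]$, which continue independently. The other three ways of splitting have weights divisible by $c$.

Let $R$ be the commutative polynomial ring over $\mathbb F_2$ in all the crossings, including $s$ and $t$. We will only need the image of $\partial a$ in $R$, obtained by letting the variables commute and setting the right cusps to 0. From now on $\partial a$ denotes this image.

On a generic vertical line, for $i<j$, let $d_{ij}\in R$ be the total weight of all ways to complete the interval $[i,j]$ to the left. We call it the *entry* joining strands $i$ and $j$. At the left end, $d_{12}=s$. The list above says that the entries change from left to right by the following rules. Entries not mentioned are unchanged.

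**(L) Left cusp.** The entry joining the two new strands is 1. All other new entries are 0.

**(X) Crossing $a$.** The entry joining the two crossing strands just before $a$ equals $\partial a$ (or $\partial t+s$, if $a=t$), and it then becomes 0. For each other strand, the entries $(p,q)$ joining it to the nearer and the farther of the two crossing positions become $(q+ap,\ p)$.

**(R) Right cusp $c$ on strands $k,k+1$.** We have $\partial c=1+d_{k,k+1}$. For $i<k$ and $j>k+1$, the entry $d_{ij}$ becomes $d_{ij}+d_{i,k+1}d_{kj}$. Strands $k$ and $k+1$ are then deleted.

These rules are symmetric under $\rho$. Across a subtangle $T$, with the other strands running straight, they have three evident consequences.

1. The entries among the strands of $T$ evolve on their own. If $T$ has two strands at each end, we call the entries at its left and right ends its *input* and *output*.
2. An entry joining two strands on the same side of $T$ does not change.
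3. The entries joining $T$ to a strand below it undergo a linear map, which we call *transport*. This map depends only on $T$ and its input, and is the same for every such strand. The analogous statement holds above $T$.

## 4. Two lemmas

**Lemma 3 (the determinant identity).** *Suppose $V_-(T)$ has input $u$. Then $T$ has input $0$. If $M$ is the $2\times2$ matrix of transport below $T$, then*
$$\partial w=0,\qquad \partial c=1+M_{21}u+M_{22}w,$$
*and the output of $V_-(T)$ is*
$$u\det M+M_{12}\,\partial c .$$
*By symmetry the same holds for $V_+(T)$, with top and bottom exchanged.*

*Proof.* After the left cusp we have $d_{12}=d_{34}=0$ and
$$B:=\begin{pmatrix}d_{13}&d_{14}\\ d_{23}&d_{24}\end{pmatrix}=\begin{pmatrix}0&u\\1&0\end{pmatrix}.$$
Across $T$, the matrix $B$ is multiplied on the left by $M$. The entry $d_{34}$ stays 0, so $\partial w=0$. After $w$, rule (X) gives
$$B=M\begin{pmatrix}0&u\\1&0\end{pmatrix}\begin{pmatrix}w&1\\1&0\end{pmatrix}=M\begin{pmatrix}u&0\\ w&1\end{pmatrix}.$$
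By (R), $\partial c=1+d_{23}$, and the output is
$$d_{14}+d_{13}d_{24}=\det B+d_{14}(1+d_{23})=u\det M+M_{12}\,\partial c. \qquad ∎$$

For example, suppose $T=XX$ has crossings $b_1,b_2$. Then $M=\left(\begin{smallmatrix}1&b_1\\ b_2&1+b_1b_2\end{smallmatrix}\right)$ and $\partial c=1+b_2u+(1+b_1b_2)w$. This agrees with the formula for $\partial C_1$ in the proof of [NT, Proposition 5.6].

The second lemma is needed only for the existence of an augmentation and for the case with no outer crossing.

**Lemma 4.** *Let $\varepsilon_0$ send the vertical crossings to $1$ and all other generators to $0$. Then $\varepsilon_0(M)$ is the identity matrix for every swallowtail, and $\varepsilon_0$ is an augmentation.*

*Proof.* Evaluate everything at $\varepsilon_0$. The initial entry is $\varepsilon_0(s)=0$. The rules keep all entries joining different arcs equal to 0, and a horizontal crossing merely renumbers two strands. In particular, the coefficient $d_{i,k+1}$ in (R) vanishes unless strand $i$ lies on the same arc as the cusp. So transport along each arc is computed as though the other arc were absent.

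We show by induction that transport along a single arc is the identity, both above and below. Such an arc is a concatenation of one-strand swallowtails $V_\pm(A)$, where $A$ is a smaller arc. (For $V_-(A)$, delete strand 1 from the picture.) By symmetry, consider a strand below, joined to the arc by an entry $\eta$. Its entries with the strands of the swallowtail, listed from the top, are as follows.

| | after the left cusp | after $A$ | after $w$ | after $c$ |
|---|---|---|---|---|
| $V_-(A)$ | $(0,0,\eta)$ | $(0,0,\eta)$ | $(0,\eta,\eta)$ | $\eta$ |
| $V_+(A)$ | $(\eta,0,0)$ | $(\eta,0,0)$ | $(0,\eta,0)$ | $d_{13}\,\eta$ |

In the second row, $d_{13}$ is the entry 1 created at the left cusp, transported along $A$ and then moved to position $(1,3)$ by $w$. By induction it equals 1. Hence $\varepsilon_0(M)$ is the identity.

Lemma 3 now gives $\varepsilon_0(\partial c)=1+0+1=0$, and we know that $\partial w=\partial s=0$. Finally, $\varepsilon_0$ kills the differentials of $t$ and of the horizontal crossings, because it kills $s$ and all entries joining different arcs. ∎

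## 5. Proof of Theorem 2

An augmentation exists by Lemma 4. Let $\varepsilon$ be any augmentation.

**Step 1: the differential modulo the cusp relations.** Let $I\subset R$ be the ideal generated by the elements $\partial c$ for all right cusps $c$. By Lemma 3, modulo $I$ each swallowtail multiplies its input by $\det M$. A letter $X$ has output 0, and the differential of its crossing is its input. The whole tangle has input $s$, and the tangle inside any swallowtail has input 0. Therefore:

**(a)** The input of every letter, and the differential of every crossing, lies in $I+(s)$.

**(b)** If there is an outer crossing, then $\partial t\equiv s \pmod I$.

**(c)** If there is none, then $\partial b\in I$ for every horizontal crossing $b$, and
$$\partial t\equiv s\Big(1+\prod\det M\Big)\pmod I,$$
where the product is over the outermost swallowtails.

**Step 2: cusps cancel vertical crossings.** For degree reasons, $\varepsilon$ kills $s$ and the right cusps. It therefore factors through $R$ and kills $I+(s)$. By (a) and Lemma 3, the equation $\varepsilon(\partial c)=0$ reads $\varepsilon(M_{22})\,\varepsilon(w)=1$. So $\varepsilon(M_{22})=\varepsilon(w)=1$.

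Since $M$ and $u$ involve only crossings to the left of $w$, it follows that
$$\partial_\varepsilon c=w+(\text{a sum of right cusps and of crossings to the left of }w).$$
By this triangularity, the elements $c$ and $\partial_\varepsilon c$, over all right cusps, are linearly independent. They span an acyclic subcomplex $W$. So $C/W$ has the same homology as $C$, and it has a basis consisting of $s$, $t$ and the horizontal crossings.

**Step 3: the differential on $C/W$.** For $f\in R$, the linear part of $f\,\partial c$ at $\varepsilon$ is $\varepsilon(f)\,\partial_\varepsilon c$ modulo right cusps. This is zero in $C/W$, so elements of $I$ contribute nothing. The linear part of $fs$ is $\varepsilon(f)s$. By (a), the differential on $C/W$ therefore has image in $\mathbb F_2\,s$.

If there is an outer crossing, then $\partial_\varepsilon t=s$ in $C/W$ by (b). Dividing by the acyclic subcomplex spanned by $t$ and $s$ leaves the horizontal crossings, with zero differential.

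If there is no outer crossing, the closure is a link. Then $\varepsilon$ kills $t$ and all horizontal crossings, so $\varepsilon=\varepsilon_0$ by Step 2. Lemma 4 gives $\varepsilon(\det M)=1$ for every swallowtail. By (c), the differential on $C/W$ is zero.

All the subcomplexes used are graded and, for links, compatible with the splitting. This proves Theorem 2, and hence Theorem 1. ∎
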